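\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmnonumber}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\vX}{\mathfrak X}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

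\title{Quotients of holonomy groupoids:\\ surjectivity, fibrations and Lie 2-group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A singular foliation that descends along a surjective submersion induces a morphism $\Xi$ of holonomy groupoids, which Garmendia and Zambon assert to be open and surjective. We show that surjectivity can fail, and we determine what holds instead. The groupoid downstairs is always the quotient of the one upstairs up to an explicit covering. For a submersion with connected fibers, $\Xi$ is surjective for all foliations if and only if the fibers are compact, and then it is a fibration. For a free and proper Lie group action $\Xi$ is always a fibration, and we give a necessary and sufficient condition for it to be the quotient map of a Lie 2-group action extending the given action.
\end{abstract}

\tableofcontents

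\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The holonomy groupoid $\cH(\cF)$ of Androulidakis and Skandalis \cite{AS} is a model for the leaf space of a singular foliation $\cF$. This paper is about its behavior under quotients.

Let $\pi\colon P\to M$ be a surjective submersion and $\cV:=\Gamma_c(\ker d\pi)$. We say that a singular foliation $\cF$ on $P$ \emph{projects} to a singular foliation $\cF_M$ on $M$ if
\[
\cF+\cV=\pi^{-1}(\cF_M).
\]
When the fibers of $\pi$ are connected, by \cite[Lemma 3.2]{AZ1} such an $\cF_M$ exists exactly when
\begin{equation}\label{eq:bracket}
[\cV,\cF]\subset \cV+\cF.
\end{equation}
The main theorem of Garmendia and Zambon \cite[Thm.~1.25]{GZ} asserts that in this case there is a canonical open and surjective morphism $\Xi\colon\cH(\cF)\to\cH(\cF_M)$; see also \cite[App.~D]{Za}. Garmendia and Villatoro later constructed a morphism of holonomy groupoids for every submersive morphism of foliated manifolds \cite[Thm.~6.3.2]{GV}.

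The surjectivity assertion is false as stated. The foliation of $\RR^2$ generated by $\partial_x+\cosh^2(y)\,\partial_y$ projects to the one-leaf foliation of the $x$-axis, whose holonomy groupoid is $\RR\times\RR$. Each leaf upstairs lies over an interval of length $2$, so no arrow lies over $(2,0)$. The proof in \cite[Prop.~A.2]{GZ} uses that the image of $\Xi$ is closed under composition, which may fail because $\pi$ is not injective. The construction of $\Xi$ and its openness are not affected. The example is a variant of one of Brahic \cite[Ex.~4.12]{Br}. Brahic and Zhu \cite{BZ} already note that, without a complete Ehresmann connection, a surjective Lie algebroid morphism need not integrate to a surjective groupoid morphism.

So it remains to decide in which sense, and when, $\cH(\cF_M)$ is a quotient of $\cH(\cF)$.

\paragraph{Statement of results}
Let $\cQ$ be the universal groupoid obtained from $\cH(\cF)$ by identifying arrows with the same image under $\Xi$. Our main theorem assumes only that $\cF$ projects to $\cF_M$. The fibers of $\pi$ need not be connected (see Thm.~\ref{thm:main}).

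\begin{thmnonumber}
The map $\Xi_\bs:=(\Xi,\bs)\colon\cH(\cF)\to\cH(\cF_M)\times_MP$ is open. On each source fiber, $\cQ\to\cH(\cF_M)$ is a connected covering, whose group is generated by the loops lying in right translates of the image of $\Xi$. The morphism $\Xi$ is a quotient in the category of topological groupoids if and only if these coverings are trivial.
\end{thmnonumber}

One calls $\Xi$ a \emph{fibration} if $\Xi_\bs$ is open and surjective \cite[Def.~2.1]{BuM}. The next result identifies the submersions for which the statement of \cite{GZ} holds, and strengthens its conclusion for them (see Thm.~\ref{thm:compact}).

\begin{thmnonumber}
Let $\pi$ have connected fibers and $\dim M\geq1$. Then $\Xi$ is surjective for every $\cF$ satisfying \eqref{eq:bracket} if and only if the fibers of $\pi$ are compact. In that case $\Xi$ is always a fibration.
\end{thmnonumber}

We then take $M=P/G$, for a free and proper action of a Lie group $G$ preserving $\cF$. For connected $G$, \cite[Prop.~4.11]{GZ} states that $\Xi$ is a fibration under a technical assumption on the action, and its proof relies on the surjectivity of $\Xi$. We prove the following (see Thm.~\ref{thm:group}).

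\begin{thmnonumber}
For every free and proper Lie group action preserving $\cF$, the foliation $\cF$ projects to $P/G$ and $\Xi$ is a fibration.
\end{thmnonumber}

The analytic input is that \emph{a vector field $X$ whose flow preserves $\cF$ satisfies $[X,\cF]\subset\cF$} (Thm.~\ref{thm:flow}). This is used without proof in \cite[\S3]{GZ}. It does not follow by differentiation, since $\cF$ need not be closed in the $C^\infty$ topology, and we know of no earlier proof. It implies that the technical assumption always holds.

Finally, when $G$ is connected and $\cV\subset\cF$, the map $\Xi$ is the quotient map of a Lie 2-group action \cite[Thm.~2.7, Prop.~2.8]{GZ}. Garmendia and Zambon expect this to persist under a regularity condition on $\cF\cap\cV$. The exact condition involves the groups
\[
\Phi_p:=\{g\in G:\text{ some arrow from $p$ to $gp$ lies in }\ker\Xi\}
\]
(see Thm.~\ref{thm:2group}, Thm.~\ref{thm:sc} and Ex.~\ref{ex:quat}).

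\begin{thmnonumber}
\leavevmode
\begin{itemize}
\item[i)] The $G$-action extends to a Lie 2-group action with quotient map $\Xi$ if and only if $\Phi_p$ is independent of $p$.
\item[ii)] If $\cH(\cF_M)$ is source simply connected, this happens if and only if $\cF\cap\cV$ is the orbit foliation of a connected normal Lie subgroup of $G$.
\item[iii)] There is a compact regular example with $\cF\cap\cV=0$ in which $\Xi$ is not the quotient map of any 2-group action.
\end{itemize}
\end{thmnonumber}

In the situation of ii), no regularity is needed if one allows a 2-group of gauge transformations, which is usually infinite dimensional. We do not classify the actions of finite dimensional Lie 2-groups whose group of objects is larger than $G$.

\paragraph{Conventions}
Manifolds and Lie groups are Hausdorff and second countable. No separation axiom is imposed on topological groupoids. We write $\bs$, $\bt$, $\circ$ for source, target and composition, and $\cH_p:=\bs^{-1}(p)$. Throughout, $\cH:=\cH(\cF)$ and $\cH':=\cH(\cF_M)$.

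\section{The morphism induced by a surjective submersion}

After recalling holonomy groupoids, we construct $\Xi$ in a form that makes $\Xi_\bs$ visibly open. The main theorem is stated in \S\ref{subsec:main}.

\subsection{Background on holonomy groupoids}

A \textbf{singular foliation} on $P$ is an involutive, locally finitely generated $C^\infty(P)$-submodule $\cF\subset\vX_c(P)$. We write $\widehat\cF$ for the module of vector fields that agree near each point with an element of $\cF$. We put $\cF_p:=\cF/I_p\cF$, where $I_p$ is the ideal of functions vanishing at $p$. Elements of $\widehat\cF$ generate $\cF$ near $p$ exactly when their classes span $\cF_p$ \cite[Prop.~1.5]{AS}. The pullback $\pi^{-1}(\cF_M)$ consists of the $X\in\vX_c(P)$ such that $d\pi(X)$ is a finite sum $\sum f_j\,(Y_j\circ\pi)$ with $f_j\in C_c^\infty(P)$ and $Y_j\in\cF_M$.

A \textbf{bisubmersion} is a manifold $U$ with two submersions $\bs,\bt\colon U\to P$ such that $\bs^{-1}\cF$ and $\bt^{-1}\cF$ both equal $\Gamma_c(\ker d\bs)+\Gamma_c(\ker d\bt)$. A morphism of bisubmersions is a smooth map commuting with $\bs$ and $\bt$. A point $u\in U$ \textbf{carries} a local diffeomorphism $\varphi$ if $\varphi=\bt\circ b$ near $\bs(u)$, for a local section $b$ of $\bs$ through $u$.

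Let $X_1,\dots,X_n\in\widehat\cF$ generate $\cF$ near $p$, not necessarily minimally. For a small ball $B\subset\RR^n$ around $0$ and a small neighborhood $O$ of $p$, the maps
\[
\bs(\lambda,q)=q,\qquad \bt(\lambda,q)=\exp\Big(\sum\lambda_iX_i\Big)(q)
\]
make $B\times O$ a bisubmersion, called a \textbf{path holonomy bisubmersion}. By a \textbf{chart} we mean a finite composition (fiber product) $U_1\circ\dots\circ U_k$ of these. We view a chart as an open subset of some $\RR^m\times P$, with $\bs$ the second projection.

We use the following facts. For the first two see \cite[\S2, \S3]{AS}, \cite[Lemma 3.1]{GZ2} and \cite[\S1]{AZ2}. The third is Debord's theorem \cite{De}, together with \cite{AZ1}.

\begin{itemize}
\item[(H1)] The holonomy groupoid $\cH$ is the disjoint union of all charts, modulo the relation: $u\sim u'$ if a locally defined morphism maps $u$ to $u'$. Its product comes from the composition of charts. It is a source connected topological groupoid with open source map. The quotient maps $\natural_U\colon U\to\cH$ are open, and $\natural_U(0,p)=1_p$.
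\item[(H2)] Every point of a chart carries a local diffeomorphism. Equivalent points carry the same germs, and points carrying a common germ are equivalent.
\item[(H3)] Each $\cH_p$ is a manifold, and each $\natural_U$ restricts to a submersion from $\bs^{-1}(p)\subset U$ to $\cH_p$. There is an isomorphism $\cF_p\cong T_{1_p}\cH_p$ that sends the class of $X$ to the velocity of $t\mapsto[\exp(tX)]_p$.
\end{itemize}

The notation in (H3) is as follows. We call $\varphi$ \textbf{inner at $p$} if it is carried by a point of a chart with source $p$, and we write $[\varphi]_p\in\cH$ for the class of that point. We call $\varphi$ \textbf{inner} if it is inner at every point of its domain. Compositions and inverses of inner maps are inner, and $[\varphi\psi]_p=[\varphi]_{\psi(p)}\circ[\psi]_p$. The flow of any $X\in\widehat\cF$ is inner, as one sees by adding $X$ to sets of local generators.

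A map from a manifold to $\cH$ is \textbf{smooth} if it lifts locally to smooth maps into charts. Products and inverses of smooth maps are smooth. By (H3), for maps into $\cH_p$ this is the usual notion of smoothness. We also use a standard consequence of source connectedness:

\begin{itemize}
\item[(H4)] Given any neighborhood of the units, every arrow is a finite product of its elements.
\end{itemize}

An automorphism $\theta$ of $(P,\cF)$ acts on $\cH$ by the groupoid automorphism
\[
\theta\cdot[\varphi]_p:=[\theta\varphi\theta^{-1}]_{\theta(p)}.
\]
It is induced by the maps $(\lambda,p)\mapsto(\lambda,\theta(p))$, from the chart built on vector fields $X_i$ to the chart built on the $\theta_*X_i$.

\subsection{The morphism $\Xi$}

Let $\pi\colon P\to M$ be a surjective submersion and let $\cF$ project to $\cF_M$. Denote by $\Aut_\pi(\cF)$ the group of automorphisms $\theta$ of $(P,\cF)$ with $\pi\circ\theta=\pi$. The next lemma and the construction of $\Xi$ are taken from \cite[App.~A]{GZ}. We include proofs so that nothing below depends on the surjectivity claimed there.

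\begin{lem}\label{lem:gen}
Near any $p\in P$, the module $\cF$ is generated by projectable elements of $\widehat\cF$. The projections of any such generators lie in $\widehat{\cF_M}$ and generate $\cF_M$ near $\pi(p)$.
\end{lem}

\begin{proof}
Any lift of $Y\in\cF_M$ lies locally in $\cF+\cV$. By a partition of unity, it is the sum of an element of $\widehat\cF$ and a vertical vector field. So $Y$ has a lift in $\widehat\cF$.

Given $X\in\cF$, write $d\pi(X)=\sum f_j(Y_j\circ\pi)$ and choose lifts $X_j\in\widehat\cF$ of the $Y_j$. Then $X-\sum f_jX_j\in\cF$ is vertical, hence projectable. So the classes of projectable elements span $\cF_p$.

If $X\in\widehat\cF$ projects to $Y$, restrict a local identity $d\pi(X)=\sum f_j(Y_j\circ\pi)$ to a local section of $\pi$. This shows $Y\in\widehat{\cF_M}$. For the last claim, lift an element of $\cF_M$ to $\widehat\cF$, expand it in the given generators, apply $d\pi$, and restrict to a local section through $p$.
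\end{proof}

Take path holonomy bisubmersions $B\times O$ built on projectable generators, so small that $B\times\pi(O)$ is a path holonomy bisubmersion for their projections. We call a composition $U\subset\RR^m\times P$ of these a \textbf{projectable chart}, and write $\overline U\subset\RR^m\times M$ for the corresponding chart of $\cF_M$. The map $\mu_U:=\id\times\pi\colon U\to\overline U$ is a submersion with $\bs\mu_U=\pi\bs$ and $\bt\mu_U=\pi\bt$. By (H4), the images of the projectable charts cover $\cH$.

\begin{prop}\label{prop:Xi}
There is a unique morphism of topological groupoids $\Xi\colon\cH\to\cH'$ such that $\Xi\circ\natural_U=\natural_{\overline U}\circ\mu_U$ for all projectable charts $U$. Moreover:
\begin{itemize}
\item[i)] $\Xi_\bs\colon\cH\to\cH'\times_MP$ and $\Xi$ are open, and each restriction $\Xi_p\colon\cH_p\to\cH'_{\pi(p)}$ is a submersion;
\item[ii)] if $X\in\widehat\cF$ projects to $Y$, then $\Xi([\exp tX]_p)=[\exp tY]_{\pi(p)}$ whenever the left side is defined;
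\item[iii)] $\Xi(\theta\cdot\xi)=\Xi(\xi)$ for all $\theta\in\Aut_\pi(\cF)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $f$ be a local morphism from $U$ to $U'$ with $f(u)=u'$, and let $r$ be a local section of $\mu_U$ through $u$. Then $\mu_{U'}fr$ is a local morphism from $\overline U$ to $\overline{U'}$ that sends $\mu_U(u)$ to $\mu_{U'}(u')$. Hence $\Xi$ is well defined. It is multiplicative because $\overline{U_1\circ U_2}=\overline{U_1}\circ\overline{U_2}$. It is continuous because the maps $\natural_U$ are open and their images cover $\cH$.

i) The map $(\mu_U,\bs)$ identifies $U$ with an open subset of $\overline U\times_MP$. Under this identification, $\Xi_\bs\circ\natural_U$ is the restriction of
\[
\natural_{\overline U}\times\id\colon\overline U\times_MP\to\cH'\times_MP.
\]
This map is a base change of an open map, so it is open. Hence $\Xi_\bs$ is open. The projection $\cH'\times_MP\to\cH'$ is open, so $\Xi$ is open too. Since $\mu_U$ is an open embedding on source fibers, (H3) shows that $\Xi_p$ is a submersion.

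ii) For small $t$, add $X$ to a set of projectable local generators. For general $t$, subdivide the time interval.

iii) The vector fields $X_i$ and $\theta_*X_i$ have the same projections.
\end{proof}

\subsection{The main theorem}\label{subsec:main}

\begin{defi}
We call $\Xi$ a \textbf{quotient morphism} if every morphism of topological groupoids $\Psi\colon\cH\to\Lambda$ that is constant on the fibers of $\Xi$ equals $\overline\Psi\circ\Xi$ for a unique morphism of topological groupoids $\overline\Psi\colon\cH'\to\Lambda$.
\end{defi}

Put $\Omega:=\Xi(\cH)$. Let $\cQ\rightrightarrows M$ be the groupoid with one generator $\langle\omega\rangle$ from $\bs(\omega)$ to $\bt(\omega)$ for each $\omega\in\Omega$, and with the relations
\begin{equation}\label{eq:rel}
\langle\Xi(\xi'\circ\xi)\rangle=\langle\Xi(\xi')\rangle\circ\langle\Xi(\xi)\rangle
\qquad\text{for composable }\xi',\xi\in\cH .
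\end{equation}
A morphism defined on $\cH$ that is constant on the fibers of $\Xi$ factors uniquely through $\cQ$, as a morphism of abstract groupoids. In particular there is a morphism $c\colon\cQ\to\cH'$ with $c\langle\omega\rangle=\omega$.

For $y\in M$, the set $\Omega_y:=\Omega\cap\cH'_y$ is the union of the sets $\Xi(\cH_p)$ with $\pi(p)=y$. Each of these is open in $\cH'_y$, is connected, and contains $1_y$. So for $\zeta\in\cH'_x$,
\[
D_\zeta:=\Omega_{\bt(\zeta)}\circ\zeta
\]
is a connected open neighborhood of $\zeta$ in the manifold $\cH'_x$. Let $S_x\subset\pi_1(\cH'_x,1_x)$ be the normal subgroup generated by the loops that are freely homotopic to a loop inside some $D_\zeta$.

\begin{thm}\label{thm:main}
Let $\pi\colon P\to M$ be a surjective submersion and let $\cF$ project to $\cF_M$.
\begin{itemize}
\item[i)] The map $\Xi_\bs$ is open, and the image of $\Xi$ generates $\cH'$.
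\item[ii)] For each $x\in M$ the set $\cQ_x$ has a natural topology, for which $c\colon\cQ_x\to\cH'_x$ is the connected covering with group $S_x$.
\item[iii)] $\Xi$ is a quotient morphism if and only if $S_x=\pi_1(\cH'_x,1_x)$ for all $x$. This holds if $\Xi$ is surjective, and also if $\cH'$ is source simply connected.
\end{itemize}
\end{thm}

The proof is in Appendix \ref{app:main}. The theorem gives the implications
\[
\text{fibration}\ \Longrightarrow\ \text{surjective}\ \Longrightarrow\ \text{quotient morphism}.
\]
Neither can be reversed, and the last property can fail, even for regular foliations.

\begin{ex}\label{ex:cosh}
Let $M$ be $\RR$ or $\RR/\ell\ZZ$, let $P=M\times\RR$, and let $\cF$ be generated by $\partial_x+\cosh^2(y)\,\partial_y$. Then $\cF+\cV=\vX_c(P)$, so $\cF_M=\vX_c(M)$ and $\cH'=M\times M$. Along an integral curve, $\tanh y$ grows at unit speed. Hence
\[
\Xi(\cH_{(x,y)})=\{(x+t,x):|t+\tanh y|<1\},\qquad \Omega=\{(x+t,x):x\in M,\ |t|<2\}.
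\]
\begin{itemize}
\item For $\ell<2$, the morphism $\Xi$ is a fibration.
\item For $2\le\ell<4$, it is surjective but not a fibration.
\item For $M=\RR$, it is a quotient morphism but not surjective.
\item For $\ell\ge4$, the sets $D_\zeta$ are arcs. So $S_x$ is trivial, and $\Xi$ is not a quotient morphism.
\end{itemize}
\end{ex}

\section{Groupoid fibrations and compactness}

Since $\Xi_\bs$ is always open, $\Xi$ is a fibration exactly when every $\zeta\in\cH'$ has a lift starting at each point of $\pi^{-1}(\bs(\zeta))$. We give a sufficient condition for this. Then we show that compactness of the fibers is the optimal condition on $\pi$ alone.

\subsection{Fibrations from cocompact symmetries}

\begin{prop}\label{prop:cocompact}
Let $\cF$ project to $\cF_M$. Suppose that each point of $M$ has an open neighborhood $O$ with $\pi^{-1}(O)\subset\Aut_\pi(\cF)\cdot C$ for some compact $C\subset P$. Then $\Xi$ is a fibration.
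\end{prop}

\begin{proof}
Let $\cL$ be the set of $\zeta\in\cH'$ such that $(\zeta,p)\in\Xi_\bs(\cH)$ for all $p\in\pi^{-1}(\bs(\zeta))$. It contains the units. It is closed under composition, because the second arrow can be lifted at the target of a lift of the first. By (H4), it suffices to show that $\cL$ is open.

Take $O$ and $C$ as in the statement. Since $\Xi_\bs$ has open image, the set
\[
\{(\zeta,p)\in\bs^{-1}(O)\times C:\ \bs(\zeta)=\pi(p),\ (\zeta,p)\notin\Xi_\bs(\cH)\}
\]
is closed in $\bs^{-1}(O)\times C$. Since $C$ is compact, its projection to $\bs^{-1}(O)$ is closed. By Prop.~\ref{prop:Xi}~iii), this projection is $\bs^{-1}(O)\setminus\cL$.
\end{proof}

\begin{rem}\label{rem:transitive}
The hypothesis holds whenever $\Aut_\pi(\cF)$ is transitive on each fiber: take for $C$ the image of a compact neighborhood under a local section. This covers the case $\cV\subset\cF$ with connected fibers, treated in \cite[Prop.~4.9]{GZ}.
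\end{rem}

\subsection{The optimal condition on the submersion}

The next theorem is analogous to the classical relation between properness of a submersion and completeness of its Ehresmann connections.

\begin{thm}\label{thm:compact}
Let $\pi\colon P\to M$ be a surjective submersion with connected fibers, and $\dim M\ge1$. The following are equivalent:
\begin{itemize}
\item[a)] the fibers of $\pi$ are compact;
\item[b)] $\Xi$ is a fibration for every $\cF$ satisfying \eqref{eq:bracket};
\item[c)] $\Xi$ is surjective for every $\cF$ satisfying \eqref{eq:bracket}.
\end{itemize}
If $\dim M\ge2$, they are also equivalent to:
\begin{itemize}
\item[d)] $\Xi$ is a quotient morphism for every $\cF$ satisfying \eqref{eq:bracket}.
\end{itemize}
\end{thm}

\begin{proof}
Assume a) and let $x\in M$. Choose a relatively compact open set $W\supset\pi^{-1}(x)$. Then $O:=\pi(W)\setminus\pi(\partial W)$ is an open neighborhood of $x$. The fibers over $O$ are connected, meet $W$ and miss $\partial W$, so they lie in $W$. Prop.~\ref{prop:cocompact} with $C=\overline W$ gives b). The implications b) $\Rightarrow$ c) $\Rightarrow$ d) were noted after Thm.~\ref{thm:main}.

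Now suppose that one fiber $F=\pi^{-1}(x_0)$ is not compact. A connected non-compact manifold admits a smooth function without critical points \cite[Thm.~4.8]{Hi}. So there are a submersion $h\colon F\to(0,1)$ and a vector field $Z$ on $F$ with $Z(h)=1$. No integral curve of $Z$ is defined on a closed interval of length $1$.

Choose $Y\in\vX_c(M)$ which, in coordinates centered at $x_0$, is the linear vector field of a matrix $A\neq0$ near $x_0$. Any lift of $Y$ is tangent to the closed submanifold $F$. Adding a vertical vector field, we get a lift $X$ with $X|_F=Z$. Then $\cF:=C_c^\infty(P)X$ projects to $\cF_M:=C_c^\infty(M)Y$.

By (H4), every arrow of $\cH$ has the form $[\exp tX]_p$. Likewise,
\[
\varepsilon\colon\RR\to\cH'_{x_0},\qquad t\mapsto[\exp tY]_{x_0},
\]
is a surjective morphism of Lie groups. Prop.~\ref{prop:Xi}~ii) and the choice of $Z$ give
\begin{equation}\label{eq:small}
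\Omega_{x_0}\subset\varepsilon\big((-1,1)\big).
\end{equation}

We claim that $\ker\varepsilon=\{t:e^{tA}=I\}$. If $e^{tA}=I$, then $\exp(tY)$ is the identity near $x_0$, so $t\in\ker\varepsilon$. Conversely, let $t\in\ker\varepsilon$. By (H2), the point $(0,x_0)$ of the path holonomy bisubmersion of $Y$ carries $\exp(tY)$. So, near $x_0$, the map $\exp(tY)$ sends $x$ to its image under the time $f(x)$ flow of $Y$, for a smooth function $f$ with $f(x_0)=0$. Differentiating at $x_0$ and using $Y(x_0)=0$ gives $e^{tA}=I$.

For $A=I$ the map $\varepsilon$ is injective, so c) fails by \eqref{eq:small}. If $\dim M\ge2$, let $A$ generate the unit speed rotation of a coordinate plane. Then $\cH'_{x_0}=\RR/2\pi\ZZ$, and by \eqref{eq:small} the sets $D_\zeta\subset\cH'_{x_0}$ are arcs of length at most $2$. So $S_{x_0}$ is trivial, and d) fails by Thm.~\ref{thm:main}.
\end{proof}

\section{Quotients by Lie group actions}

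In this section a Lie group $G$, not necessarily connected, acts on $P$ by automorphisms $\widehat g$ of $\cF$. For $y\in\g$ we put $v_y(p):=\frac{d}{dt}\big|_{t=0}\exp(ty)p$. We first show that $\Xi$ is a fibration. Then we describe its kernel and decide when $\Xi$ is the quotient map of a 2-group action.

\subsection{Fibrations from invariant foliations}

Part ii) below is the technical assumption of \cite[Prop.~4.11]{GZ}. Here $0\times\cF$ is the singular foliation on a product with $P$ that is generated by the elements of $\cF$.

\begin{prop}\label{prop:inv}
\leavevmode
\begin{itemize}
\item[i)] $[v_y,\cF]\subset\cF$ for all $y\in\g$.
\item[ii)] The map $(g,p)\mapsto(g,gp)$ is an automorphism of $(G\times P,0\times\cF)$.
\item[iii)] If the action is free and proper, then near each point $\cF$ is generated by $G$-invariant elements of $\widehat\cF$.
\end{itemize}
\end{prop}

\begin{proof}
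i) This is Thm.~\ref{thm:flow}.

ii) Consider the complete vector field $T(y,p):=(0,v_y(p))$ on $\g\times P$. By i), it satisfies $[T,0\times\cF]\subset0\times\cF$. The flow of a vector field with this property preserves the foliation \cite[Prop.~1.7.10]{LLR}. The time one flow of $T$ is $(y,p)\mapsto(y,\exp(y)p)$, so ii) holds over a neighborhood of $e\in G$. Composing with $\widehat{g_0}$ gives ii) over a neighborhood of any $g_0\in G$.

iii) Let $\sigma\colon O\to P$ be a local section of $\pi\colon P\to P/G$ through $p$. Write the points of $\pi^{-1}(O)$ as $q=g(q)\,\sigma(\pi(q))$. For $Y\in\cF$, define an invariant vector field on $\pi^{-1}(O)$ by
\[
\widetilde Y(q):=\big(\widehat{g(q)}_*Y\big)(q).
\]
By ii), locally on $G\times P$ we can write $(\widehat g_*Y)(q)$ as a combination of local generators of $\cF$, with coefficients smooth in $(g,q)$. Substituting $g=g(q)$ shows that $\widetilde Y$ lies locally in $\cF$.

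Now let $Y_1,\dots,Y_n$ induce a basis of $\cF_p$. Near $(e,p)$, write $(\widehat g_*Y_i)(q)=\sum_jc_{ij}(g,q)Y_j(q)$. Taking $g=e$ gives $c_{ij}(e,p)=\delta_{ij}$. Since $g(p)=e$, the fields $\widetilde Y_i$ and $Y_i$ have the same class in $\cF_p$. It remains to multiply the $\widetilde Y_i$ by $f\circ\pi$, where $f\in C_c^\infty(O)$ equals $1$ near $\pi(p)$.
\end{proof}

\begin{thm}\label{thm:group}
Let $G$ act on $P$ preserving $\cF$, with orbits the fibers of a surjective submersion $\pi\colon P\to M$. Assume that the action is free and proper, or that $G$ is connected. Then $\cF$ projects to a singular foliation $\cF_M$, and $\Xi$ is a fibration.
\end{thm}

\begin{proof}
Suppose that $G$ is connected. Then the fibers are connected and the $v_y$ generate $\cV$. So Prop.~\ref{prop:inv}~i) gives \eqref{eq:bracket}, and $\cF$ projects.

Suppose that the action is free and proper. Let $\cF_M$ be the $C_c^\infty(M)$-span of the projections of invariant elements of $\widehat\cF$. It is involutive. By restricting to local sections of $\pi$, we see that it is locally generated by the projections of the generators in Prop.~\ref{prop:inv}~iii). These generators also show that $\cF+\cV=\pi^{-1}(\cF_M)$.

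In both cases, Rem.~\ref{rem:transitive} shows that $\Xi$ is a fibration.
\end{proof}

\subsection{The kernel of $\Xi$}

For the rest of this section the action is free and proper, and $M=P/G$.

Being a bisubmersion is a local condition. So invariant generators give path holonomy bisubmersions of the form $B\times\pi^{-1}(O)$. We call their compositions \textbf{invariant charts}. Their images cover $\cH$, and they satisfy
\[
U=\overline U\times_MP,\qquad g\cdot\natural_U(\lambda,p)=\natural_U(\lambda,gp).
\]
Hence the lifted action $G\times\cH\to\cH$ is continuous and lifts to smooth maps on charts.

Let $\cK:=\ker\Xi$ and $K_p:=\cK\cap\cH_p$. Define $\tau\colon\cK\to G$ by $\bt(\kappa)=\tau(\kappa)\,\bs(\kappa)$. Then $\Phi_p=\tau(K_p)$. Since $g\cdot K_p=K_{gp}$, we have
\begin{equation}\label{eq:conj}
\Phi_{gp}=g\,\Phi_p\,g^{-1}.
\end{equation}
We also put
\[
\h_p:=\{y\in\g: v_y(p)=Z(p)\text{ for some }Z\in\cF\cap\cV\},\qquad
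\h:=\{y\in\g:v_y\in\widehat\cF\}.
\]
The subspace $\h$ is $\mathrm{Ad}$-invariant, and it is the ideal considered in \cite[Lemma 3.5]{GZ}. Let $H$ be the corresponding connected normal Lie subgroup of $G$.

\begin{lem}\label{lem:reg}
The subspace $\h_p$ is independent of $p$ if and only if $\cF\cap\cV$ is the orbit foliation of a connected normal Lie subgroup of $G$. In that case $\h_p=\h$, and the subgroup is $H$.
\end{lem}

\begin{proof}
Suppose that $\h_p=\h'$ for all $p$. The $v_y$ with $y\in\h'$ span a subbundle $E\subset TP$. The module $\cF\cap\cV$ lies in $\Gamma_c(E)$ and its values span every fiber of $E$, so it equals $\Gamma_c(E)$. Hence $\h'\subset\h$. The inclusion $\h\subset\h_p$ and the converse implication follow from the definitions.
\end{proof}

\begin{lem}\label{lem:K}
Let $p\in P$ and $x=\pi(p)$. For $\xi\in\cH_p$ and $\kappa\in K_p$, put $\xi*\kappa:=(\tau(\kappa)\cdot\xi)\circ\kappa$.
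\begin{itemize}
\item[i)] This operation makes $K_p$ a Lie group and $\Xi_p\colon\cH_p\to\cH'_x$ a principal $K_p$-bundle. In particular, $K_p$ is connected if $\cH'_x$ is simply connected.
\item[ii)] $T_{1_p}K_p\subset\cF_p$ consists of the classes of invariant vertical elements of $\widehat\cF$.
\item[iii)] $\Phi_p$ is an immersed Lie subgroup of $G$ with Lie algebra $\h_p$ and at most countably many components.
\end{itemize}
\end{lem}

\begin{proof}
i) By Prop.~\ref{prop:Xi} and Thm.~\ref{thm:group}, the map $\Xi_p$ is a surjective submersion. So $K_p$ is a closed submanifold of $\cH_p$. The operation $*$ is smooth and preserves the fibers of $\Xi_p$. We have $\tau(\kappa*\kappa')=\tau(\kappa')\tau(\kappa)$, and therefore $(\xi*\kappa)*\kappa'=\xi*(\kappa*\kappa')$. The unit is $1_p$, and the inverse of $\kappa$ is $\tau(\kappa)^{-1}\cdot\kappa^{-1}$.

Let $\xi,\xi'\in\cH_p$ have the same image, and define $g\in G$ by $\bt(\xi')=g\,\bt(\xi)$. The unique $\kappa\in K_p$ with $\xi*\kappa=\xi'$ is $(g\cdot\xi)^{-1}\circ\xi'$, and it depends smoothly on $(\xi,\xi')$. So $\Xi_p$ is a principal bundle. The last claim follows from its homotopy sequence, since $\cH_p$ is connected.

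ii) By (H3) and Prop.~\ref{prop:Xi}~ii), the differential of $\Xi_p$ at $1_p$ sends the class of a projectable field to the class of its projection. So its kernel $T_{1_p}K_p$ contains the classes of all vertical elements of $\widehat\cF$.

Conversely, take invariant generators $X_j$ near $p$, with projections $Y_j$. Represent an element of the kernel by a real linear combination $X$ of the $X_j$. Near $x$, the projection of $X$ equals $\sum f_jY_j$ with $f_j(x)=0$. Then $X-\sum(f_j\circ\pi)X_j$ is invariant, has the same class as $X$, and is vertical over a neighborhood of $x$. Multiply it by the pullback of a cutoff function.

iii) The map $\tau\colon K_p\to G$ is a smooth anti-homomorphism, defined on a second countable Lie group. Its differential sends the class of a vertical $Z$ to the $y\in\g$ with $v_y(p)=Z(p)$. By the proof of ii), the image of this differential is $\h_p$.
\end{proof}

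\subsection{When $\Xi$ is the quotient map of a 2-group action}

A \textbf{2-group} is a group object $\cG\rightrightarrows A$ in groupoids, and a \textbf{Lie 2-group} is a group object in Lie groupoids. An \textbf{action} on $\cH\rightrightarrows P$ consists of actions by homeomorphisms of $\cG$ on $\cH$ and of $A$ on $P$, such that the action map $\star\colon\cG\times\cH\to\cH$ is a groupoid morphism. For a Lie 2-group we also require $\star$ to be continuous. The action \textbf{extends the $G$-action} if $A=G$, acting on $P$ in the given way.

We say that $\Xi$ is the \textbf{quotient map} of the action if the orbits are the fibers of $\Xi$. Being a continuous open surjection, $\Xi$ then induces a homeomorphism $\cH/\cG\cong\cH'$.

For a normal subgroup $N$ of a group $A$, we use the model
\[
N\rtimes A=\{(a,b)\in A\times A: ab^{-1}\in N\}.
\]
It is a subgroup of $A\times A$ and a subgroupoid of the pair groupoid of $A$, hence a 2-group. For $N=H$ and $A=G$, the action in the next lemma is that of \cite[Prop.~3.9]{GZ}.

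\begin{lem}\label{lem:action}
Let $A$ be a group with $G\subset A\subset\Aut_\pi(\cF)$. Let $N$ be a normal subgroup of $A$ whose elements $n$ are inner and satisfy $[n]_p\in\cK$ for all $p$. Then
\[
(a,b)\star[\varphi]_p:=[a\varphi b^{-1}]_{b(p)}
\]
is an action of the 2-group $N\rtimes A$ on $\cH$. If every element of $\cK$ has the form $[n]_p$, then $\Xi$ is its quotient map.
\end{lem}

\begin{proof}
The formula can be rewritten as
\begin{equation}\label{eq:star}
(a,b)\star\xi=[ab^{-1}]_{b(\bt(\xi))}\circ(b\cdot\xi).
\end{equation}
So it is well defined, it is continuous in $\xi$, and it preserves the fibers of $\Xi$. The original formula shows that it is a group action. It is a groupoid morphism because $(a\varphi b^{-1})(b\psi d^{-1})=a\varphi\psi d^{-1}$.

Let $\Xi(\xi)=\Xi(\xi')$, and choose $g\in G$ with $g\,\bs(\xi)=\bs(\xi')$. Then $\xi'\circ(g\cdot\xi)^{-1}\in\cK$. If this element has the form $[n]_q$, then $\xi'=(ng,g)\star\xi$.
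\end{proof}

\begin{thm}\label{thm:2group}
The following are equivalent:
\begin{itemize}
\item[a)] $\Xi$ is the quotient map of a Lie 2-group action extending the $G$-action;
\item[b)] the subgroup $\Phi_p\subset G$ is independent of $p\in P$.
\end{itemize}
In this case the common value $\Phi$ is a normal Lie subgroup with identity component $H$, and $\Xi$ is the quotient map of a canonical free action of $\Phi\rtimes G$.
\end{thm}

\begin{proof}
Assume a), for a 2-group $\cG\rightrightarrows G$. The fiber of $\Xi$ through $1_p$ consists of the arrows $a\star1_p$ with $a\in\cG$. Such an arrow goes from $\bs(a)p$ to $\bt(a)p$. Since $G$ acts freely, $\Phi_p=\{\bt(a):\bs(a)=e\}$, which does not depend on $p$.

Assume b). The group $\Phi$ is normal by \eqref{eq:conj}. Recall that a smooth map into $G$ with values in a Lie subgroup with countably many components is smooth as a map into that subgroup. In particular, the Lie algebra of such a subgroup is determined by its underlying set. So Lemmas \ref{lem:K} and \ref{lem:reg} show that $\Phi$ has Lie algebra $\h_p=\h$.

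\smallskip
\noindent\textbf{Claim:} \emph{If $\kappa\in K_p$ and $g=\tau(\kappa)$, then $\widehat g$ is inner at $p$ and $[\widehat g]_p=\kappa$.}
\smallskip

Write $\kappa=\natural_U(\lambda,p)$ for an invariant chart $U\subset\RR^m\times P$. The point $(\lambda,\pi(p))\in\overline U$ represents a unit, so it carries the identity. Thus there is a smooth map $l\colon O\to\RR^m$ on a neighborhood of $\pi(p)$, with $l(\pi(p))=\lambda$ and $\bt(l(x),x)=x$ for all $x\in O$. All the points $(l(x),x)$ carry the identity, so they represent units. Hence
\[
\kappa_q:=\natural_U\big(l(\pi(q)),q\big)\in K_q\qquad\text{for all }q\in\pi^{-1}(O).
\]
The map $\varphi(q):=\bt(\kappa_q)=\tau(\kappa_q)\,q$ is $G$-equivariant and covers $\id_O$. So it is a diffeomorphism, and $[\varphi]_p=\kappa$.

By b), the smooth map $q\mapsto\tau(\kappa_q)$ takes values in $\Phi$. Near $p$ it therefore equals $\exp(y(q))\,g$, for a smooth $\h$-valued map $y$ with $y(p)=0$. So $\psi:=\varphi\circ\widehat g^{-1}$ is given near $gp$ by
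\[
\psi(q)=\exp\big(y(g^{-1}q)\big)\,q.
\]
Let $y_1,\dots,y_r$ be a basis of $\h$, and take generators of $\cF$ near $gp$ that include $v_{y_1},\dots,v_{y_r}$. The formula for $\psi$ shows that the point $(0,gp)$ of their path holonomy bisubmersion carries $\psi$. Hence $[\psi]_{gp}=1_{gp}$. The claim follows, since $\widehat g=\psi^{-1}\varphi$.

\smallskip
Every $g\in\Phi$ lies in $\tau(K_p)$ for every $p$. By the claim, $\widehat g$ is inner with all its classes in $\cK$, and every element of $\cK$ is such a class. So Lemma \ref{lem:action} applies with $N=\Phi$ and $A=G$.

The map $\Phi\times P\to\cH$, $(n,q)\mapsto[\widehat n]_q$, is smooth, because its value at $(\exp(y)n_0,q)$ with $y\in\h$ is $[\exp v_y]_{n_0q}\circ[\widehat{n_0}]_q$. So the action is continuous by \eqref{eq:star}. It is free because $(a,b)\star\xi$ goes from $b\,\bs(\xi)$ to $a\,\bt(\xi)$.
\end{proof}

\begin{ex}
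If $G$ is connected and $\cV\subset\cF$, then $\h_p=\g$, so $\Phi_p=G$. This recovers \cite[Thm.~2.7, Prop.~2.8]{GZ}.

Now take the spirals generated by $\partial_x+\lambda\partial_y$ on $(\RR/\ZZ)\times\RR$, with $\lambda\neq0$ and $G=\RR$ translating $y$, as in \cite[Ex.~4.17]{GZ}. Here $H$ is trivial and $\Phi_p=\lambda\ZZ$. So $\Xi$ is the quotient map for $\lambda\ZZ\rtimes\RR$, although it is not the quotient map for $H\rtimes G$.
\end{ex}

\begin{thm}\label{thm:sc}
Assume that $\cH'$ is source simply connected.
\begin{itemize}
\item[i)] $\Xi$ is the quotient map of a Lie 2-group action extending the $G$-action if and only if $\cF\cap\cV$ is the orbit foliation of a connected normal Lie subgroup of $G$. One can then take $H\rtimes G$.
\item[ii)] With no condition on $\cF\cap\cV$, the morphism $\Xi$ is the quotient map of an action of the 2-group $N\rtimes NG$. Here $N$ is the group generated by the flows of the invariant vertical elements of $\widehat\cF$.
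\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:K}, each $K_p$ is connected. So $\Phi_p$ is the connected Lie subgroup with Lie algebra $\h_p$, and i) follows from Thm.~\ref{thm:2group} and Lemma \ref{lem:reg}.

For ii), an invariant vertical field $Z\in\widehat\cF$ is complete. Its flow is inner, lies in $\Aut_\pi(\cF)$ and commutes with $G$. By Prop.~\ref{prop:Xi}~ii), its classes lie in $\cK$. So $N$ is normal in $NG$, and Lemma \ref{lem:action} gives an action.

Since $N$ commutes with $G$, we have $[n]_p*[n']_p=[n]_{n'(p)}\circ[n']_p=[nn']_p$. So $n\mapsto[n]_p$ is a homomorphism $N\to K_p$. By Lemma \ref{lem:K}~ii), its image contains every one-parameter subgroup of the connected group $K_p$. Hence it is onto, and Lemma \ref{lem:action} concludes the proof.
\end{proof}

For general $\cH'$, regularity of $\cF\cap\cV$ is not enough, even if all 2-groups are allowed.

\begin{ex}\label{ex:quat}
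Let $G=SU(2)$, and let $\Delta\subset G$ be the quaternion group of order $8$. Let $M$ be a closed oriented surface of genus $2$. Its fundamental group surjects onto $\Delta$, so there is a connected Galois covering $\Sigma\to M$ with group $\Delta$. Put
\[
P:=(G\times\Sigma)/\Delta,\qquad [gk,z]=[g,kz]\quad(k\in\Delta),
\]
with $G$ acting on the left. Let $\cF$ be the invariant regular foliation whose leaves are the images of the sets $\{g\}\times\Sigma$. Then $\cF\cap\cV=0$, $\cH'=M\times M$, and $\Phi_{[g,z]}=g\Delta g^{-1}$.

Suppose that $\Xi$ is the quotient map of an action of some 2-group $\cG\rightrightarrows A$. Fix $p=[e,z_0]$ and $\kappa\in K_p$ such that $k_0:=\tau(\kappa)$ is not central in $\Delta$. Then $\kappa=a\star1_p$ for some $a\in\cG$, and $\bs(a)$ fixes $p$. Multiplying $a$ on the right by $1_{\bs(a)^{-1}}$, we may assume that $\bs(a)$ is the neutral element of $A$.

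Now $a\star1_q\in K_q$ for all $q$. So $\gamma(q):=\tau(a\star1_q)$ is a continuous map $P\to G$, with $\gamma(q)\in\Phi_q$ and $\gamma(p)=k_0$. The map $(g,z)\mapsto g^{-1}\gamma([g,z])g$ is continuous from the connected space $G\times\Sigma$ to $\Delta$, so it is constant. Thus $\gamma([g,z])=gk_0g^{-1}$. Since $[k,z]=[e,kz]$, we get $kk_0k^{-1}=k_0$ for all $k\in\Delta$, a contradiction.
\end{ex}

\appendix
\section{Appendix}

\subsection{Invariance under a flow and under the bracket}

The converse of the next theorem is well known; see \cite[Prop.~1.6]{AS}, \cite{GY} and \cite[Prop.~1.7.10]{LLR}. Our proof adapts two classical devices: Banach's argument that Baire measurable homomorphisms are continuous, and G\aa rding's smoothing of vectors in a representation. We need two facts from descriptive set theory.

\begin{itemize}
\item A continuous injection between Polish spaces maps Borel sets to Borel sets \cite[Thm.~15.1]{Ke}.
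\item A Borel map between Polish spaces has a continuous restriction to some comeager set \cite[Thm.~8.38]{Ke}.
\end{itemize}

\begin{thm}\label{thm:flow}
Let $\cF\subset\vX_c(P)$ be a locally finitely generated submodule. Let $X$ be a vector field whose local flow $\phi_t$ maps vector fields lying locally in $\cF$ to vector fields lying locally in $\cF$. Then $[X,\cF]\subset\cF$.
\end{thm}

\begin{proof}
Fix $p\in P$. Choose relatively compact open neighborhoods $O_0$ and $O_1$ of $p$ with $\overline{O_0}\subset O_1$, and elements $Y_1,\dots,Y_n\in\cF$ that generate $\cF$ on $O_1$. Choose $\epsilon>0$ so that $\phi_t$ is defined on $O_1$ for $|t|<2\epsilon$, and $\phi_t(O_0)\subset O_1$ for $|t|<\epsilon$.

For $j=0,1$, let $E_j$ be the space of vector fields on $O_j$ that lie locally in $\cF$. By a partition of unity, it is the image of the continuous linear map
\[
C^\infty(O_j)^n\to\vX(O_j),\qquad(f_i)\mapsto\sum f_iY_i .
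\]
Give $E_j$ the \emph{quotient} topology. The kernel of this map is closed, so $E_j$ is a separable Fr\'echet space. Its inclusion into $\vX(O_j)$ is continuous.

For $|r|<\epsilon$, the map $\phi_r^*\colon E_1\to E_0$ is continuous. Indeed, it sends $\sum f_iY_i$ to $\sum(f_i\circ\phi_r)\,\phi_r^*Y_i$, and each $\phi_r^*Y_i$ is a fixed element of $E_0$.

\smallskip
\noindent\textbf{Step 1:} \emph{For $Y\in\cF$, the curve $t\mapsto\phi_t^*Y|_{O_0}$ is continuous from $(-\epsilon,\epsilon)$ to $E_0$.}

For $|t|<2\epsilon$, put $\alpha(t):=\phi_t^*Y|_{O_1}$. This curve takes values in $E_1$ and is continuous into $\vX(O_1)$. By the first fact, open subsets of $E_1$ are Borel in $\vX(O_1)$. So $\alpha$ is a Borel map into $E_1$. By the second fact, its restriction to some comeager set $C\subset(-2\epsilon,2\epsilon)$ is continuous into $E_1$.

Let $t_k\to t$ in $(-\epsilon,\epsilon)$. By Baire's theorem, there is $r\in(-\epsilon,\epsilon)$ such that $t-r$ and all the $t_k-r$ lie in $C$. Then, in $E_0$,
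\[
\phi_{t_k}^*Y|_{O_0}=\phi_r^*\,\alpha(t_k-r)\longrightarrow\phi_r^*\,\alpha(t-r)=\phi_t^*Y|_{O_0}.
\]

\noindent\textbf{Step 2:} \emph{Near $p$, the module $\cF$ has generators whose brackets with $X$ lie in $E_0$.}

For $\chi\in C_c^\infty(-\epsilon,\epsilon)$, Step 1 shows that the Riemann integral
\[
Y^\chi:=\int\chi(t)\,\phi_t^*Y|_{O_0}\,dt
\]
exists in $E_0$. As a vector field, it is the pointwise integral. Since $[X,\phi_t^*Y]=\partial_t\,\phi_t^*Y$, integration by parts gives
\[
[X,Y^\chi]=-Y^{\chi'}\in E_0 .
\]
Take $\chi\ge0$ with integral $1$, and let its support shrink to $0$. By Step 1, $Y_i^\chi\to Y_i$ in $E_0$. The fields $\sum_jc_jY_j$ with $|c_j(p)|<1/n$ for all $j$ form a neighborhood of $0$ in the quotient topology. So for a suitable $\chi$ we have
\[
Y_i^\chi=Y_i+\sum_jc_{ij}Y_j,\qquad|c_{ij}(p)|<1/n .
\]
The matrix $(\delta_{ij}+c_{ij})$ is invertible near $p$. Hence the $Y_i^\chi$ generate $\cF$ near $p$.

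\smallskip
Let $Y\in\cF$. By Step 2 and the Leibniz rule, $[X,Y]$ lies in $\cF$ near $p$. Since $p$ is arbitrary and $[X,Y]$ has compact support, $[X,Y]\in\cF$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}\label{app:main}

The covering argument follows the monodromy principle of Pradines \cite{Pr}, as developed by Brown and Mucuk \cite{BrM}. There one imposes a relation for every pair in a neighborhood of the units whose product stays in that neighborhood. In \eqref{eq:rel} we only have relations for pairs with composable lifts. These suffice because $\Xi$ is open on source fibers.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
i) By Prop.~\ref{prop:Xi}, the map $\Xi_\bs$ is open and $\Omega$ is an open neighborhood of the units. By (H4), $\Omega$ generates $\cH'$. In particular, $c$ is surjective.

ii) The relations \eqref{eq:rel} force $\langle1_y\rangle$ to be a unit and $\langle\omega^{-1}\rangle=\langle\omega\rangle^{-1}$. For $a\in\cQ_x$ with $c(a)=\zeta$, define a section of $c$ through $a$ by
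\[
\sigma_a\colon D_\zeta\to\cQ_x,\qquad\omega\circ\zeta\mapsto\langle\omega\rangle\circ a .
\]

\noindent\textbf{Step 1:} \emph{Two of these sections that agree at a point agree near it.}

It suffices to show, for $a'=\langle\omega\rangle\circ a$, that $\sigma_a=\sigma_{a'}$ near $c(a')=\omega\circ\zeta$. Write $\omega=\Xi(\xi)$. The set $\Xi(\cH_{\bt(\xi)})$ is an open neighborhood of the unit in $\cH'_{\bt(\omega)}$. For $\omega'$ in this set, $\omega'\circ\omega\in\Omega$, and \eqref{eq:rel} gives
\[
\sigma_a(\omega'\circ\omega\circ\zeta)=\langle\omega'\circ\omega\rangle\circ a=\langle\omega'\rangle\circ a'=\sigma_{a'}(\omega'\circ\omega\circ\zeta).
\]

\noindent\textbf{Step 2:} \emph{The map $c\colon\cQ_x\to\cH'_x$ is a connected covering whose group contains $S_x$.}

By Step 1, there is a unique topology on $\cQ_x$ in which all the $\sigma_a$ are open embeddings. Let $b\in\cQ_x$ satisfy $c(b)=\omega\circ\zeta\in D_\zeta$. Then $b$ lies in the image of $\sigma_a$ for exactly one $a\in c^{-1}(\zeta)$, namely $a=\langle\omega\rangle^{-1}\circ b$. So every $D_\zeta$ is evenly covered. Hence $c$ is a covering, and its group contains $S_x$.

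The points $a$ and $\langle\omega\rangle\circ a$ both lie in the connected image of $\sigma_a$. Every element of $\cQ_x$ is a product of generators, so $\cQ_x$ is connected.

\smallskip
\noindent\textbf{Step 3:} \emph{The group of this covering is contained in $S_x$.}

Let $(E,e_0)\to(\cH'_x,1_x)$ be the connected covering with group $S_x$. It evenly covers each $D_\zeta$. For $e\in E$ over $\zeta$, let $r_e\colon D_\zeta\to E$ be the continuous section with $r_e(\zeta)=e$. For $\omega\in\Omega_{\bt(\zeta)}$, put $\omega\cdot e:=r_e(\omega\circ\zeta)$. Units act trivially.

Let $\omega=\Xi(\xi)$ and $\omega'=\Xi(\xi')$, with $\xi'$ and $\xi$ composable. The set
\[
J:=\Xi(\cH_{\bs(\xi)})\circ\zeta=\Xi(\cH_{\bt(\xi)})\circ\omega\circ\zeta
\]
is connected and lies in $D_\zeta\cap D_{\omega\circ\zeta}$. The sections $r_e$ and $r_{\omega\cdot e}$ agree at $\omega\circ\zeta\in J$, so they agree on $J$. Evaluating at $\omega'\circ\omega\circ\zeta\in J$ gives $(\omega'\circ\omega)\cdot e=\omega'\cdot(\omega\cdot e)$.

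So the relations \eqref{eq:rel} are respected, and $\cQ$ acts on $E$. The map $f\colon\cQ_x\to E$, $a\mapsto a\cdot e_0$, satisfies $f\circ\sigma_a=r_{f(a)}$. It is therefore a continuous map of pointed coverings. This proves Step 3, and with it ii).

\smallskip
iii) By ii), the condition on the groups $S_x$ says that $c$ is bijective.

Suppose that $c$ is bijective, and let $\Psi\colon\cH\to\Lambda$ be a morphism of topological groupoids that is constant on the fibers of $\Xi$. Then $\Psi=\overline\Psi\circ\Xi$ for a unique morphism $\overline\Psi$ of abstract groupoids. Since $\Xi$ is open, $\overline\Psi$ is continuous on $\Omega$. Let $m_k$ be the multiplication map on composable $k$-tuples of elements of $\Omega$. Each $\overline\Psi\circ m_k$ is continuous. The maps $m_k$ are open because $\cH'$ has open source map, and their images cover $\cH'$. Hence $\overline\Psi$ is continuous.

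Conversely, let $\Xi$ be a quotient morphism. Give $\cQ$ the coarsest topology making $c$ continuous. Then $\cQ$ is a topological groupoid, and $\xi\mapsto\langle\Xi(\xi)\rangle$ is a continuous morphism that is constant on the fibers of $\Xi$. The induced morphism $\overline\Psi\colon\cH'\to\cQ$ satisfies $\overline\Psi\circ c=\id$ on generators, hence everywhere. So $c$ is injective.

Finally, if $\Xi$ is surjective then $D_{1_x}=\cH'_x$, so $S_x=\pi_1(\cH'_x,1_x)$. If $\cH'$ is source simply connected, both groups are trivial.
\end{proof}

\end{document}
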